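\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Diag}{Diag}
\newcommand{\ket}[1]{\mathinner{|{#1}\rangle}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Realizing exact gates in bounded time\\ using Fibonacci anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bigelow and Levaillant showed that two qubits made of Fibonacci anyons
  can be entangled exactly, with no leakage, by braiding and measurement.
  Their protocol repeats steps until the desired outcomes occur,
  so there is no bound on how long the qubits may have to wait.
  In this paper, we remove the repetition.
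  Given an ancilla prepared in advance,
  we perform the same gate with certainty,
  using braiding and at most $437$ fusions of pairs of anyons.
  We then determine every gate, on any number of qubits,
  that can be performed exactly in bounded time.
  These are the gates whose matrices, suitably normalized,
  have entries in the ring $\Z[e^{i\pi/5}]$.
\end{abstract}

\section{Introduction}

A topological quantum computer acts on its qubits by braiding anyons \cite{k03}.
With Fibonacci anyons, braids can approximate any gate \cite{flw02}, but the
usual entangling braids move a small part of the state out of the space that
encodes the qubits. This is called {\em leakage}. Cui, Tian, Vasquez, Wang and
Wong conjectured that it cannot be avoided by braiding alone \cite{ctvww19}.

Bigelow and Levaillant avoided it by adding measurement \cite{bl18}. They
prepare an ancilla ahead of time, and use it to perform the gate $CR(2\pi/5)$
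exactly, where $CR(\theta) = \Diag(1,1,1,e^{i\theta})$. However, their protocol
acts on the input qubits through three loops: the forced measurement of
\cite{bfn08}, a recovery after a failed fusion, and a random walk on a set of
gates. Each loop ends with probability one, but none ends within a fixed time.
Forced measurements can be eliminated for Ising anyons and parafermions, by a
method that does not apply to Fibonacci anyons \cite{zdj16}.

In this paper, we eliminate all three loops. We call a protocol {\em bounded} if
it uses an ancilla prepared ahead of time, and then finishes within a fixed
number of operations, whatever the outcomes of its measurements. As in
\cite{bl18}, a qubit is made of four anyons with trivial collective charge.

\begin{theorem} \label{MAIN}
  Every unitary operation on a collection of qubits
  can be approximated to any accuracy, with no leakage,
  by a bounded protocol.
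\end{theorem}

This comes from the following exact gates, which include $CR(2\pi/5)$ and the
controlled $Z$ gate.

\begin{theorem} \label{GATE}
  For every integer $j$, there is a bounded protocol
  that exactly performs $CR(j\pi/5)$.
  Once the ancilla is ready, it uses only braiding
  and at most $437$ fusions of pairs of anyons.
\end{theorem}

Single qubit gates can be approximated by braids with no leakage \cite{flw02},
and together with the controlled $Z$ gate they generate all gates \cite{b95}.
Theorem \ref{MAIN} therefore follows from Theorem \ref{GATE}.

No other angle is possible in Theorem \ref{GATE}. In fact we can say exactly
what bounded protocols are able to do. Let $\phi = (1+\sqrt5)/2$ and
$\omega = e^{i\pi/5}$, and let $|z|$ be the number of ones in a string of bits
$z$. Call a unitary gate $G$ {\em integral} if, after $G$ is multiplied by a
suitable phase, there is a $t \in \{0,1\}$ such that
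$$\phi^{(|y|+|z|+t)/2} \, G_{yz} \in \Z[\omega] \quad \mbox{for all $y$ and $z$.}$$

\begin{theorem} \label{CLASS}
  A gate on any number of qubits
  can be performed exactly by a bounded protocol
  if and only if it is integral.
\end{theorem}

For example, the Pauli $X$ gate, the controlled swap and the doubly controlled
$Z$ gate are integral. The Hadamard gate and the controlled $X$ gate are not.
The single qubit gates that can be made by braiding alone were classified by
Kliuchnikov, Bocharov and Svore \cite{kbs14}. They are the integral ones with
$t = 0$.

Our bounds apply only to the part of a protocol that involves the input. The
ancilla is still prepared by trial and error, as it is in \cite{bl18}. We have
not tried to make that preparation efficient, and we do not know whether it can
also be bounded.

\section{Background}

We use the anyon model of \cite{bl18}, and refer to \cite{w10} for the general
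theory. The charges are $0$ and $1$, and
$$
R = \begin{pmatrix} \omega^{-4} & 0 \\ 0 & \omega^{3} \end{pmatrix},
\qquad
F = \begin{pmatrix} \phi^{-1} & \phi^{-1/2} \\ \phi^{-1/2} & -\phi^{-1} \end{pmatrix}.
$$
Let $K = \Q(\omega)$. The ring $\Z[\omega]$ is a principal ideal domain, its
roots of unity are the powers of $\omega$, and $\phi = \omega + \omega^{-1}$ is
a unit.

We write diagrams as formulas. Let $I$ be the identity, $u$ the isometry that
creates a pair of anyons from the vacuum, and $Y$ the isometry that splits one
anyon into two. A fusion applies $u^\dagger$ if its outcome is $0$, and
$Y^\dagger$ if its outcome is $1$. The state of three anyons with trivial charge
is
$$s = (Y \ot I)u = (I \ot Y)u.$$
The maps from one anyon to three have two orthonormal bases,
$$
\ell_0 = u \ot I, \quad \ell_1 = (Y \ot I)Y
\qquad \mbox{and} \qquad
r_0 = I \ot u, \quad r_1 = (I \ot Y)Y.
$$
The change of basis in either direction is $F$. In particular we have
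\begin{equation} \label{eq:zigzag}
  (u^\dagger \ot I)\, r_0 = \phi^{-1} I, \qquad
  (Y^\dagger \ot I)\, r_0 = \phi^{-1/2} Y,
\end{equation}
and the mirror images of these equations.

Let $\sigma_i$ be the positive exchange of anyons $i$ and $i+1$. In the basis
$\ell_0, \ell_1$ we have $\sigma_1 = R$,
\begin{equation} \label{eq:sigma}
  \sigma_2 = FRF =
  \begin{pmatrix}
    \omega^4 \phi^{-1} & \omega^{-3}\phi^{-1/2} \\
    \omega^{-3}\phi^{-1/2} & -\phi^{-1}
  \end{pmatrix},
  \qquad
  \sigma_1\sigma_2\sigma_1 = \omega^{-4} F.
\end{equation}
The same matrices act on a qubit, whose basis is
$$\ket{0} = u \ot u, \qquad \ket{1} = (Y \ot Y)u.$$
Since $\omega^7$ has order ten, $F$ and all of the gates $\Diag(1,\omega^j)$ are
braids, up to a phase. A qubit is measured in this basis by fusing its first two
anyons. A group of anyons with trivial charge can be moved past other anyons with
no effect, and we do this without comment.

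The {\em operations} are exchange of adjacent anyons, creation of a pair, fusion
of a pair, and measurement of the collective charge of consecutive anyons.

\begin{definition}
  A {\em bounded protocol} consists of an ancilla
  and a finite decision tree of operations.
  The ancilla is a fixed state $c$ with trivial charge,
  which the operations can create from the vacuum with non-zero probability.
  Let $J_o$ be the linear map applied by the tree
  when the sequence of outcomes is $o$.
  The protocol {\em performs} the gate $G$ if, for all $o$ and all inputs $\psi$,
  \begin{equation} \label{eq:perform}
    J_o(\psi \ot c) = G\psi \ot g_o.
  \end{equation}
  Here $g_o$ is a vector, independent of $\psi$, that describes the leftover
  anyons. It is zero if $o$ cannot occur.
\end{definition}

By linearity, the input may be entangled with other qubits. Bounded protocols can
be composed by placing their ancillas side by side.

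We also need a lattice in each space of states with trivial charge. Every basis
state given by a fusion tree is built from copies of $u$ and $Y$. Multiply it by
$\phi^{1/2}$ once for each copy of $u$, and let $L$ be the span of the resulting
vectors over $\Z[\omega]$. On a collection of qubits, $L$ is spanned by the
vectors $\phi^{|z|/2}\ket{z}$. We call a vector {\em rational} if it lies in the
span of $L$ over $K$, and a linear map {\em rational} if it takes rational
vectors to rational vectors.

\begin{lemma} \label{lem:lattice}
  The lattice $L$ does not depend on the shape of the fusion tree.
  Each operation, with a given outcome, is a power of $\phi^{1/2}$ times a map $J$
  such that both $J$ and $J^\dagger$ take lattice vectors to lattice vectors.
\end{lemma}

\begin{proof}
  The only non-trivial change of basis is
  $$\phi^{1/2} r_0 = \phi^{-1}(\phi^{1/2}\ell_0) + \ell_1, \qquad
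    r_1 = \phi^{-1}(\phi^{1/2}\ell_0) - \phi^{-1}\ell_1,$$
  which is invertible over $\Z[\omega]$.
  In a suitable tree, an exchange or a charge projection is diagonal,
  with entries in $\Z[\omega]$.
  In a suitable tree, $Y$, $\phi^{1/2}u$ and their adjoints
  take each basis vector of $L$ to zero or to a unit times a basis vector.
\end{proof}

\section{Preparing the ancilla}

In this section, we show that every rational state can be prepared. We then show
that, when designing a protocol, we may pretend that all states can be prepared.

Call a state or a linear map {\em available} if some sequence of operations and
outcomes produces a non-zero multiple of it. Available maps can be composed and
placed side by side. The map $Y$ is available by (\ref{eq:zigzag}). Let $P_0$ and
$P_1$ be the projections onto the two charges of a group of anyons. Put
$$
e_0 = \ket{0}, \qquad e_1 = \phi^{1/2}\ket{1}, \qquad
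\alpha = (I \ot u \ot I)u = \phi^{-1}(e_0 + e_1).
$$

An operator on two anyons gives a qubit, by applying it to the first two anyons
of $\alpha$. We can reverse this by {\em bending}: place the qubit to the left of
two anyons, and apply $\alpha^\dagger$ to the last four of the six. Up to a common
factor, bending turns $e_a$ into $P_a$. Thus the qubit $e_0 + xe_1$ is available
if and only if the operator $P_0 + xP_1$ on two anyons is available. On a qubit,
that operator acts as $\Diag(1,x)$.

The next lemma extends the construction of the diagrams $D_1$ and $D_2$ in
\cite{bl18}.

\begin{lemma} \label{lem:filter}
  If $e_0 + xe_1$ is available and $y = x/\phi$,
  then the following operators on two qubits are available.
  $$C_y = \Diag(1,\, y,\, y,\, \phi^{-2} + \phi^{-1}y), \qquad
    C_\infty = \Diag(0,1,1,\phi^{-1}).$$
\end{lemma}

\begin{proof}
  Recall that charges $a$ and $b$ from two separate systems of trivial charge
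  combine to an allowed charge $e$ with probability $\phi^{e-a-b}$.

  Place $e_0 + xe_1$ to the right of any group of anyons.
  Project that group, together with the first two anyons of the qubit,
  onto trivial charge. Then apply $\alpha^\dagger$ to the qubit.
  If the group has charge $a$, only the term $e_a$ contributes,
  and the amplitude is proportional to $x^a \phi^{a}\phi^{-2a} = y^a$.
  So $P_0 + yP_1$ is available on any group.

  Apply this operator to the middle four anyons of two adjacent qubits,
  and project each qubit back onto trivial charge.
  The result is diagonal, and the probabilities above show that it is $C_y$.
  Using $P_1$ in its place gives $C_\infty$.
\end{proof}

An available diagonal operator $C$ on two qubits gives an available operator
$\widehat C$ on one qubit. Apply $C$ to the input and a copy of $\alpha$, and then
apply $\alpha^\dagger$ to the first qubit. If $C(a,b)$ is the entry of $C$ at
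$\ket{ab}$ then, up to an overall scalar,
$$\widehat C e_a = \phi^a \bigl( C(a,0)\, e_0 + C(a,1)\, e_1 \bigr).$$

\begin{lemma} \label{lem:qubit}
  The qubit $e_0 + xe_1$ is available for every $x \in K$.
\end{lemma}

\begin{proof}
  Let $\Lambda$ be the set of $x \in K$ for which it is available.
  This set contains $0$ and the powers of $\omega$,
  and is closed under multiplication.

  The operator $C = C_\infty C_{-1/\phi}$ is proportional to $\Diag(0,1,1,0)$,
  so $\widehat C$ takes $e_0 + xe_1$ to a multiple of $\phi x e_0 + e_1$.
  Thus $1/(\phi x) \in \Lambda$ for every non-zero $x \in \Lambda$.
  Taking $x = 1$ and then $x = \phi^{-2}$ gives $\phi^{\pm 1} \in \Lambda$.
  It follows that $\Lambda$ is closed under taking inverses of non-zero elements.

  Now let $x \in \Lambda$ be non-zero and $y = x/\phi$.
  Applying $\widehat C_y$ to the available qubit $e_1$ shows that
  $(\phi^{-2} + \phi^{-1}y)/y \in \Lambda$.
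  Multiply by $\phi^2 y$ to obtain $1 + x \in \Lambda$.
  Therefore $\Lambda$ is a field containing $\omega$.
\end{proof}

\begin{lemma} \label{lem:prepare}
  Every non-zero rational state is available.
\end{lemma}

\begin{proof}
  Apply $C_0$ to each adjacent pair of qubits in $\alpha^{\ot m}$,
  and a diagonal operator to one of the qubits.
  This gives $e_0^{\ot m} + x e_1^{\ot m}$ for any $x \in K$.
  To each qubit, apply $\Diag(1,-\phi)\, \widehat C_{-1/\phi}$,
  which takes $e_0$ to $e_0 + e_1$ and $e_1$ to $-e_0$.
  Now bend the $m$ qubits, one after another,
  into operators on any chosen adjacent pairs in a row of $n$ anyons.
  We conclude that $I + xW$ is available for every $x \in K$
  and every product $W$ of projections $P_0$ on adjacent pairs.

  Suppose $n$ is even. The space of states of $n$ anyons is an irreducible
  module of the Temperley--Lieb algebra, and is spanned by the crossingless
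  matchings \cite{w10}. Built from copies of $\phi^{1/2}u$, these matchings are
  rational and available.
  For any two matchings $p$ and $p'$, the map $p\,p'^\dagger$ is a
  Temperley--Lieb diagram, and so is a power of $\phi$ times one of the
  products $W$.
  Given a non-zero available rational state $v$, choose $p'$ with
  $p'^\dagger v \ne 0$.
  Applying $I + xW$ shows that $v$ plus any multiple of $p$ over $K$ is available.
  Expand the desired state in a basis of matchings, and add its terms one at a time.

  If $n$ is odd, prepare the state with one anyon split by $Y$,
  and then fuse that pair.
\end{proof}

The following lemma is related to the use of Galois conjugates in catalytic
embeddings of quantum circuits \cite{a23}.

\begin{lemma} \label{lem:descent}
  Let $G$ be a multiple of a rational map.
  Suppose a finite decision tree satisfies (\ref{eq:perform})
  for some non-zero state $c$ with complex coordinates.
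  Then the same tree, with another ancilla,
  is a bounded protocol that performs $G$.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:lattice}, we can rescale $G$, the $J_o$ and the $g_o$
  so that $G$ and every $J_o$ are rational.
  Choose a $K$-linear map $f \colon \C \to K$
  that is non-zero on some coordinate of $c$, in a basis of $L$.
  For rational $\psi$, apply $f$ to each coordinate of (\ref{eq:perform}).
  This gives
  $$J_o(\psi \ot f(c)) = G\psi \ot f(g_o),$$
  which then holds for all $\psi$ by linearity.
  The state $f(c)$ can be prepared by Lemma \ref{lem:prepare}.
\end{proof}

From now on, we allow ancillas in arbitrary states. Some of our intermediate gates
will not be rational, but Lemma \ref{lem:descent} only needs to be applied once, to
the complete protocol.

\section{Controlling a braid}

In this section, we describe a special kind of qubit that can control any braid
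with no leakage. A pair of anyons with trivial charge has no effect when it is
braided, and this is the usual source of control \cite{bhzs05}. We will arrange
that a pair with non-trivial charge takes the place of an anyon in the target.

\begin{definition}
  Define the following maps from one anyon to four.
  $$S_0 = Y \ot u, \qquad S_1 = u \ot Y, \qquad
    T_0 = I \ot s, \qquad T_1 = (I \ot u \ot I)Y.$$
\end{definition}

The map $S_k$ stores an anyon in the left or the right pair, according to $k$.
Our first task is to recover the anyon without learning $k$.

\begin{lemma} \label{lem:erase}
  There is a procedure on four anyons, using at most three fusions,
  that turns $S_k$ into $\lambda \eta^k I$ for $k = 0,1$.
  Here $\lambda$ and $\eta$ depend only on the outcomes,
  and $\eta$ is a power of $\omega$.
  There is also such a procedure for $T_k$.
  Applied to four anyons with trivial charge, either procedure leaves no anyon.
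\end{lemma}

\begin{proof}
  Begin by fusing the middle pair in the case of $S_k$,
  or the left pair in the case of $T_k$.
  By (\ref{eq:zigzag}), the results are the same in both cases.
  Outcome $0$ gives $\phi^{-1}Y$ for each $k$.
  Outcome $1$ gives $\phi^{-1/2} r_1$ if $k = 0$,
  and $\phi^{-1/2}\ell_1$ if $k = 1$.

  If three anyons remain, apply $\sigma_2$ and fuse the first two.
  By (\ref{eq:sigma}),
  $$\sigma_2 r_1 = \omega^3(\phi^{-1/2}\ell_0 - \phi^{-1}\ell_1), \qquad
    \sigma_2 \ell_1 = \omega^{-3}\phi^{-1/2}\ell_0 - \phi^{-1}\ell_1.$$
  Finally, whenever two anyons remain, fuse them.
  The amplitudes are as follows.
  $$
  \begin{array}{c|ccc}
    \mbox{outcomes} & k = 0 & k = 1 & \eta \\ \hline
    0,1   & \phi^{-1} & \phi^{-1} & 1 \\
    1,0   & \omega^3\phi^{-1} & \omega^{-3}\phi^{-1} & \omega^4 \\
    1,1,1 & -\omega^3\phi^{-3/2} & -\phi^{-3/2} & \omega^{-3}
  \end{array}
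  $$
  The procedure always ends with at most one anyon, and it preserves the total
  charge. This gives the last claim.
\end{proof}

Next we teleport an anyon into an ancilla, without forced measurement. The price is
that its destination depends on the outcome, somewhat as in port-based
teleportation \cite{ih08}.

\begin{definition}
  Let $\rho$ be the following state of five anyons.
  $$\rho = \phi^{-1}\, s \ot u + u \ot s.$$
\end{definition}

\begin{lemma} \label{lem:teleport}
  Suppose $\rho$ is placed to the right of an input anyon.
  There is a procedure, using at most three fusions,
  whose effect on the input is a known one of the maps $Y$ and $u \ot I$,
  up to a scalar.
  In both cases the last two anyons of the output are the last two anyons of $\rho$,
  and the procedure does nothing to these except exchange them.
\end{lemma}

\begin{proof}
  We have $I \ot u \ot s = (I \ot u \ot I \ot Y)\, r_0$.
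  Substituting $r_0 = \phi^{-1}\ell_0 + \phi^{-1/2}\ell_1$ gives
  $$I \ot \rho = \phi^{-1}\, \alpha \ot Y
    + \phi^{-1}(T_0 \ot I \ot I)\, r_0
    + \phi^{-1/2}(T_1 \ot I \ot I)\, r_1.$$
  Apply the procedure for $T_k$ from Lemma \ref{lem:erase} to the first four anyons.
  If it leaves no anyon, only the first term survives, and we have performed $Y$.

  If it leaves one anyon, we have performed a multiple of
  $\phi^{-1} r_0 + \eta\,\phi^{-1/2} r_1$.
  Exchanging the last two anyons acts as $R$ in the basis $r_0, r_1$,
  so some number of exchanges cancels $\eta$.
  What remains is $\phi^{-1}r_0 + \phi^{-1/2}r_1 = \ell_0 = u \ot I$.
\end{proof}

\begin{definition}
  For $k = 0,1$, the {\em kit} $\kappa_k$ consists of
  two copies of each of the states
  $$(I^{\ot 3} \ot S_k^{\ot 2})\rho, \qquad
    S_k^{\ot 3} s, \qquad S_k^{\ot 2} u.$$
  A {\em control} with $N$ kits is a qubit whose basis states are encoded as
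  $\ket{k} \ot \kappa_k^{\ot N}$.
  An anyon to which $S_k$ has been applied is said to be {\em switched}.
\end{definition}

A control with no kits is an ordinary qubit. We can cancel any phase
$\omega^{jk}$ by braiding within the qubit $\ket{k}$. Thus Lemma \ref{lem:erase}
lets us {\em unswitch} any switched anyon, that is, replace $S_k$ by $I$, with no
other effect on the control.

\begin{lemma} \label{lem:control}
  Suppose we are given a control, two adjacent target anyons, and an integer $n$.
  There is a bounded procedure that uses up one kit
  and applies $\sigma_1^{nk}$ to the targets,
  where $k$ is the value of the control.
  It uses at most $54$ fusions.
\end{lemma}

\begin{proof}
  The first step is to replace each target by four switched anyons.
  Apply Lemma \ref{lem:teleport} to the target, using
  $(I^{\ot 3} \ot S_k^{\ot 2})\rho$ in place of $\rho$.
  This is possible because switched anyons can be exchanged as blocks.
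  If the result is $S_k^{\ot 2}Y$, insert $S_k^{\ot 2}u$
  between its two switched anyons, to obtain $S_k^{\ot 4}T_1$.
  If the result is $(I \ot S_k)u \ot S_k$,
  unswitch the first factor and set it aside.
  Then place $S_k^{\ot 3}s$ on the right, to obtain $S_k^{\ot 4}T_0$.
  Unswitch the unused parts of the kit and set them aside too.
  Nothing that has been set aside depends on $k$.
  Up to a scalar independent of $k$, we have now applied
  $$S_k^{\ot 8}(T_t \ot T_{t'})$$
  to the targets, for some known $t$ and $t'$.

  Let $\beta$ be the braid on eight strands obtained from $\sigma_1^n$
  by replacing each strand with four parallel strands.
  Each of our eight switched anyons consists of a left pair and a right pair.
  Hold the left pairs still, and move the right pairs along the braid $\beta$,
  always passing in front of the left pairs.
  If $k = 0$, every right pair is in the state $u$, so nothing changes.
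  If $k = 1$, every left pair is in the state $u$, and the effect is $\beta$.
  Now unswitch all eight anyons. In total we have applied
  $$\beta^k (T_t \ot T_{t'}) = (T_{t(k)} \ot T_{t'(k)})\, \sigma_1^{nk},$$
  where $(t(k),t'(k))$ is $(t',t)$ if $nk$ is odd, and $(t,t')$ otherwise.

  Apply the procedure for $T_0$ and $T_1$ from Lemma \ref{lem:erase}
  to each group of four.
  This leaves $\sigma_1^{nk}$, times a known phase $\omega^{jk}$, which we cancel.

  For each target, we used at most three fusions to teleport it,
  three for each of seven switched anyons, and three at the end.
  This makes at most $27$ per target.
\end{proof}

With enough kits, a control can therefore control any braid. If the targets are the
first two anyons of a qubit $\ket{a}$, one kit gives the phase $\omega^{jak}$ for any
$j$ we choose. Three kits give a controlled $F$ gate, by (\ref{eq:sigma}).

\section{Performing the controlled rotation gate}

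So far, a control has to be part of the ancilla, since it must be entangled with its
kits. In this section, we describe how to teleport an input qubit into a control.
This requires a gate that interchanges $\ket{0}$ and $\ket{1}$, up to phases. No braid
does this \cite{kbs14}, so we first make a new phase gate.

\begin{definition}
  Let $d$ be a solution of $d + d^{-1} = \phi^{-2}$, so that $|d| = 1$. Put
  $$D = \Diag(1,d), \qquad A = (FD)\,F\,(FD)^{-1}.$$
\end{definition}

The next protocol is an instance of ancilla-driven computation \cite{a10}, in which
both outcomes of a measurement give the same gate up to a correction.

\begin{lemma} \label{lem:D}
  Each of $D$ and $D^{-1}$ can be performed by a bounded protocol
  with at most $55$ fusions.
\end{lemma}

\begin{proof}
  Let $Q = \Diag(1,\omega^7)$. The matrix $FQ^{-1}FQ$ has determinant one and trace
  $$2\phi^{-2} + \phi^{-1}(\omega^7 + \omega^{-7}) = \phi^{-2}.$$
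  So it has an eigenvector $\chi$ with eigenvalue $d$.
  This means that
  $$FQ^a\chi = d^a\, Q^a F\chi \qquad \mbox{for $a = 0,1$.}$$

  Take as an ancilla a control with one kit, in the state $\chi$.
  Let the input be $\ket{a}$, and apply the phase $\omega^{7ak}$
  by Lemma \ref{lem:control}.
  The control is now an ordinary qubit in the state $Q^a\chi$.
  Apply $F$ to it and measure it.
  Outcome $o$ has amplitude $d^a \omega^{7ao}(F\chi)_o$,
  so we have performed $Q^oD$ on the input.
  Cancel $Q^o$ by braiding.
  For $D^{-1}$, use the other eigenvector.
\end{proof}

\begin{lemma} \label{lem:A}
  There is a phase $q$ such that $A\ket{0} = q\ket{1}$ and
  $A\ket{1} = \overline{q}\ket{0}$.
  The gate $A$ can be performed with at most $110$ fusions.
  A control with three kits can control it with at most $272$ fusions.
\end{lemma}

\begin{proof}
  The top left entry of $A = FDFD^{-1}F$ is
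  $$\phi^{-3} + \phi^{-2}(d + d^{-1}) - \phi^{-2}
    = \phi^{-3} + \phi^{-4} - \phi^{-2} = 0.$$
  Since $A$ is a unitary conjugate of $F$, it is Hermitian and unitary
  with trace zero. So it has the required form.

  To perform $A$, use Lemma \ref{lem:D} twice.
  To control it, note that $A^k = (FD)F^k(FD)^{-1}$,
  so only the middle $F$ has to be controlled.
  This takes at most $3 \cdot 54$ further fusions.
\end{proof}

We can now use the one-bit teleportation circuit of \cite{zlc00}.

\begin{lemma} \label{lem:convert}
  For any $N$, an input qubit can be converted into a control with $N$ kits,
  in the same state, by a bounded protocol with at most $383$ fusions.
\end{lemma}

\begin{proof}
  Let the input be $\psi_0\ket{0} + \psi_1\ket{1}$.
  Take as an ancilla a control with $N+3$ kits, in the state $\ket{0} + q\ket{1}$.
  Use it to apply a controlled $A$ to the input, and then measure the input.

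  If the outcome is $0$, the control is in the state
  $\psi_0\ket{0} + \psi_1\ket{1}$, as required.
  If the outcome is $1$, it is in the state $\psi_1\ket{0} + q^2\psi_0\ket{1}$.
  In this case, apply $A$ to the four anyons of its qubit,
  and exchange the left and right pairs of every switched anyon in its kits.
  The exchanges turn $\kappa_k$ into $\kappa_{1-k}$,
  so the total effect is to apply $A$ to the control.
  Its state becomes $q(\psi_0\ket{0} + \psi_1\ket{1})$.

  The number of fusions is at most $272 + 1 + 110$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GATE}]
  Convert the first input qubit into a control with one kit.
  Use that kit to apply the phase $\omega^{jak}$,
  where $\ket{a}$ is the second input qubit.
  The control is then an ordinary qubit again,
  and we have performed $CR(j\pi/5)$ with at most $383 + 54 = 437$ fusions.
  This gate is rational, so Lemma \ref{lem:descent}
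  replaces the combined ancilla with one that can be prepared.
\end{proof}

\section{Performing the other integral gates}

In this section, we prove Theorem \ref{CLASS}. In terms of the lattice, a gate is
integral if and only if, up to a phase, it takes $L$ into $L$ or into $\phi^{1/2}L$.

We begin with the obstruction. Galois symmetries and congruences have been used for
a similar purpose, for a different set of gates, in \cite{ml26}.

\begin{lemma} \label{lem:necessary}
  A gate $G$ that is performed by a bounded protocol is integral.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:lattice}, the ancilla $c$ is a multiple of a lattice vector.
  Scale it so that its coordinates in $L$ have no common factor.
  Also rescale the $J_o$ so that they and their adjoints preserve the lattices.
  Since the probabilities of all outcomes add up to one,
  there are integers $n_o$ with
  $$\sum_o \phi^{n_o} J_o^\dagger J_o = I.$$

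  Some $g_o$ is non-zero, so (\ref{eq:perform}) shows that $G$
  is a multiple of a rational map.
  Choose a multiple $G' = \lambda G$ whose entries, in a basis of $L$,
  lie in $\Z[\omega]$ and have no common factor.
  Rescale the $g_o$ so that $J_o(\psi \ot c) = G'\psi \ot g_o$.
  Every entry of $G'$ times every coordinate of $g_o$ lies in $\Z[\omega]$.
  The entries of $G'$ generate the unit ideal, so $g_o$ is a lattice vector.
  We now have
  $$\psi \ot c = \sum_o \phi^{n_o} J_o^\dagger (G'\psi \ot g_o).$$

  Suppose a prime $p$ of $\Z[\omega]$ divides $\det G'$.
  Then there is a $\psi \in L$, not divisible by $p$,
  such that $G'\psi$ is divisible by $p$.
  The right side above is divisible by $p$ and the left side is not,
  which is a contradiction.
  Therefore $G'L = L$.

  The number $|\lambda|^2$ is a ratio of squared norms of lattice vectors,
  so it lies in $\Q(\phi)$.
  A power of it is the unit $|\det G'|^2$.
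  It is therefore a positive unit of $\Z[\phi]$, that is, a power of $\phi$.
  So $G'/|\lambda|$ takes $L$ onto $L$ or onto $\phi^{1/2}L$.
\end{proof}

In particular, if $CR(\theta)$ can be performed then $e^{i\theta}$ is a unit of
$\Z[\omega]$. All of its Galois conjugates have absolute value one, so by
Kronecker's theorem it is a power of $\omega$.

For the converse, we first add more controls by taking commutators, as in
\cite{b89}.

\begin{lemma} \label{lem:diagonal}
  Any diagonal gate whose entries are powers of $\omega$
  can be performed by a bounded protocol.
\end{lemma}

\begin{proof}
  Let $\gamma_1 = B_5$ be the braid group on five strands,
  and let $\gamma_{m+1} = [\gamma_m, B_5]$.
  We claim that if $b \in \gamma_m$,
  and $f$ is the product of the values of $m$ qubits,
  then we can apply $b^f$ to five auxiliary anyons.
  For $m = 1$, this follows from Lemmas \ref{lem:convert} and \ref{lem:control}.
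  If $a$ is the value of another qubit and $b' \in B_5$, then
  $$b^f\, b'^{\,a}\, b^{-f}\, b'^{\,-a} = [b,b']^{fa}.$$
  The claim follows by induction.

  The abelianization of $B_5$ is cyclic, so $B_5/\gamma_3$ is abelian.
  Hence $\gamma_m = \gamma_2$ for all $m \ge 2$,
  and every $\gamma_m$ contains $\sigma_1\sigma_4^{-1}$.
  This braid multiplies the state $s \ot u$ by $\omega^7$.
  With the auxiliary anyons in that state, we obtain the phase $\omega^{7f}$.
  Finally, every function from $\{0,1\}^n$ to $\Z/10\Z$
  is a linear combination of products of bits.
\end{proof}

\begin{definition}
  Call a vector {\em even} if it lies in $L$, and {\em odd} if it lies in
  $\phi^{1/2}L$. Thus $\ket{z}$ has the same parity as $|z|$.
  An {\em elementary gate} does one of the following,
  and fixes all other basis states.
  \begin{itemize}
    \item It multiplies one basis state by a power of $\omega$.
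    \item It applies $F$ to an ordered pair of basis states of opposite parity.
    \item It swaps two basis states of the same parity.
  \end{itemize}
  A {\em block} is a set of two even and two odd basis states.
\end{definition}

Elementary gates are rational, and preserve the even vectors and the odd vectors.
Their inverses are elementary.

\begin{lemma} \label{lem:elementary}
  Every elementary gate can be performed by a bounded protocol.
\end{lemma}

\begin{proof}
  The first kind is covered by Lemma \ref{lem:diagonal}.

  Let $f$ be any Boolean function of all but one of the qubits.
  On the remaining qubit, we can apply
  $$F^f = \omega^{4f}\, R^f\, (F R^f F)\, R^f,$$
  because $\omega^{4f}$ and $R^f$ are diagonal gates as in Lemma \ref{lem:diagonal}.
  So we can apply $F$ to any two basis states that differ in one bit.
  We can do so in either order, since reversing the order turns $F$ into $-ZFZ$,
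  where $Z = \Diag(1,-1)$.

  Suppose $x$ and $z$ are distinct, and each differs from $y$ in one bit.
  Let $U$ apply $F$ to $(\ket{x},\ket{y})$, let $V$ apply $F$ to
  $(\ket{z},\ket{y})$, and let $\tau$ swap $\ket{x}$ and $\ket{z}$.
  On the real span of these three states, $U\tau$ is a rotation with trace
  $-\phi^{-1} = 1 + 2\cos(4\pi/5)$, so it has order five.
  Since $V = \tau U \tau$, this gives $\tau = UVUVU$.
  Such swaps generate all permutations of the basis that preserve parity.
  Conjugating by these permutations gives the remaining elementary gates.
\end{proof}

It remains to write an integral gate in terms of elementary gates. We do this one
column at a time, as Giles and Selinger do for Clifford$+T$ circuits \cite{gs13}. The
next lemma extends the descent for a single qubit in \cite{kbs14}.

Let $x \mapsto x^\bullet$ be the automorphism of $K$ with $\omega^\bullet = \omega^3$.
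It commutes with complex conjugation, and $\phi^\bullet = -\phi^{-1}$. For non-zero
$x \in \Z[\omega]$, the norm $|x|^2|x^\bullet|^2$ is a positive integer.

\begin{lemma} \label{lem:block}
  Let $v$ be an even or odd unit vector in the span of a block.
  Then elementary gates on the block can take $v$
  to either of the basis states in the block that have the same parity as $v$.
\end{lemma}

\begin{proof}
  The coefficients of $v$ are $a_1, a_2$ on the states of its own parity,
  and $\phi^{1/2}b_1, \phi^{1/2}b_2$ on the others,
  where $a_i, b_i \in \Z[\omega]$.
  Put $y_i = |a_i^\bullet|^2$ and $w_i = \phi^{-1}|b_i^\bullet|^2$. Then
  $$|a_1|^2 + |a_2|^2 + \phi|b_1|^2 + \phi|b_2|^2 = 1, \qquad
    y_1 + y_2 - w_1 - w_2 = 1,$$
  the second equation being the conjugate of the first.
  By the first equation and the integrality of norms,
  each of the $y_i$ and $w_i$ is either zero or at least one.

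  Suppose $w_1 = w_2 = 0$.
  Then only one $a_i$ is non-zero, and $|a_i| = |a_i^\bullet| = 1$.
  By Kronecker's theorem it is a power of $\omega$,
  so a phase and possibly a swap finish the proof.

  Otherwise, let $y$ be the larger $y_i$ and $w$ the larger $w_i$,
  and let $a$ and $b$ be the corresponding elements of $\Z[\omega]$.
  We have $2y > w$ and $y \le 1 + 2w \le 3w$. Therefore
  $$y + w \le \tfrac{4}{\sqrt3}\sqrt{yw} < 2.31\sqrt{yw}.$$
  Multiply $a$ by a power of $\omega$ so that the arguments of
  $a^\bullet$ and $b^\bullet$ differ by at most $\pi/10$.
  Then apply $F$ to the coefficients $(a, \phi^{1/2}b)$.
  This replaces $b$ by $\phi^{-1}(a-b)$, and so replaces $w$ by
  $w' = \phi|a^\bullet - b^\bullet|^2$. By the law of cosines,
  $$w' - w \le \phi\Bigl(y + w - 2\phi^{1/2}\cos\tfrac{\pi}{10}\,\sqrt{yw}\Bigr).$$
  This is negative, because $2\phi^{1/2}\cos(\pi/10) > 2.41$.

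  We can thus keep decreasing $w_1 + w_2$ until it is zero.
  The process must stop, because a bound on $w_1 + w_2$ bounds all Galois conjugates
  of the $a_i$ and $b_i$, and so leaves only finitely many vectors.
\end{proof}

To reduce a longer vector, we use the following consequence of the Hasse--Minkowski
and strong approximation theorems \cite[66:3 and 104:3]{om63}. Consider a
non-degenerate quadratic lattice of rank at least four over $\Z[\phi]$, which is
indefinite at one of the real places. If it represents a non-zero number at every
completion, including the real ones, then it represents that number.

\begin{lemma} \label{lem:clear}
  Let $v$ be an even or odd vector, and let $\ket{z}$ be a member of a block.
  Then elementary gates on the block can make the coefficient of $\ket{z}$ in $v$
  equal to zero.
\end{lemma}

\begin{proof}
  We may rescale $v$ to be even, and assume it has a non-zero component in the block.
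  Let $M$ be the intersection of $L$ with the span of the block.
  It is $\Z[\omega]^4$, with squared norm
  $$h = |a_1|^2 + |a_2|^2 + \phi|b_1|^2 + \phi|b_2|^2.$$
  The vectors in $M$ orthogonal to $v$ form a direct summand $N$ of rank three.
  Regard $(N,h)$ as a quadratic lattice of rank six over $\Z[\phi]$.
  We claim that it represents each $\epsilon \in \{1,\phi\}$.

  At the usual real place, $N$ is positive definite and $\epsilon > 0$.
  At the other real place, the Hermitian form on $M$ has signature $(2,2)$,
  so $N$ is indefinite.

  Let $p$ be a prime of $\Z[\phi]$ other than $\sqrt5$.
  It is unramified in $K$, so the bilinear form associated to $h$
  is non-degenerate on the eight-dimensional space $M/pM$.
  The subspace $N/pN$ has codimension two,
  so it contains a non-degenerate subspace of dimension four.
  Over a finite field, a non-degenerate quadratic space of dimension at least two
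  represents every non-zero element.
  By Hensel's lemma, $N$ represents $\epsilon$ at $p$.

  For $p = \sqrt5$, reduce modulo the prime $1 + \omega$ instead.
  Then $h$ becomes a non-degenerate quadratic form on $\mathbb{F}_5^4$,
  and $N$ becomes a hyperplane, which contains a non-degenerate plane.
  So some $x \in N$ has $h(x) \equiv \epsilon$ modulo $\sqrt5$.
  Then $h(x)/\epsilon$ is the square of a unit in the completion,
  and we can rescale $x$. This proves the claim.

  A vector in $N$ with $h = 1$ is an even unit vector.
  A vector in $N$ with $h = \phi$, divided by $\phi^{1/2}$, is an odd unit vector.
  So the span of the block contains a unit vector orthogonal to $v$,
  with the same parity as $\ket{z}$.
  Take it to $\ket{z}$ by Lemma \ref{lem:block}.
  The same gates take $v$ to a vector orthogonal to $\ket{z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLASS}]
  One direction is Lemma \ref{lem:necessary}.
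  For the other, let $G$ be an integral gate on $n$ qubits,
  with its phase chosen so that it takes $L$ into $\phi^{t/2}L$.
  Add two ancillary qubits, and consider the orthonormal vectors
  $$v_z = G\ket{z} \ot \ket{t0}, \qquad z \in \{0,1\}^n.$$
  Each $v_z$ has the same parity as $\ket{z00}$.
  We will take every $v_z$ to $\ket{z00}$ by one product of elementary gates,
  treating the strings $z$ one at a time.

  Call a basis state {\em finished} if it is $\ket{y00}$ for some $y$ that has
  already been treated.
  The current image of $v_z$ is orthogonal to all finished states.
  There are always at least two unfinished states of each parity,
  so we can choose a block $B$ of unfinished states that contains $\ket{z00}$.
  Each unfinished state outside $B$ forms a block with three members of $B$.
  Use Lemma \ref{lem:clear} to clear the coefficients of these states in turn.
  The image of $v_z$ then lies in the span of $B$,
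  and Lemma \ref{lem:block} takes it to $\ket{z00}$.
  None of these gates affects a finished state.

  The inverse of the whole product takes $\psi \ot \ket{00}$
  to $G\psi \ot \ket{t0}$.
  It is performed by a bounded protocol, by Lemma \ref{lem:elementary}.
  Since $G$ is a multiple of a rational map,
  Lemma \ref{lem:descent} supplies an ancilla that can be prepared.
\end{proof}

\end{document}
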